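# Markov's problems for linear, abelian and nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1945 Markov asked whether a group has a connected Hausdorff group topology whenever all its proper unconditionally closed subgroups have index at least the continuum. He also asked whether every unconditionally closed set is algebraic. We prove that both answers are positive for all linear groups, of any cardinality and over any field, and that both are negative for nilpotent groups of class two. We also show that every abelian group satisfying Markov's condition has a metrizable group topology in which it is an absolute retract. In particular, we answer both questions with which Dikranjan and Shakhmatov conclude their solution of the abelian case. All proofs are in ZFC.

## 1. Introduction

All group topologies are Hausdorff, and $\mathfrak c=2^{\aleph_0}$. A group is *linear* if it embeds in $\mathrm{GL}_d(K)$ for some $d$ and some field $K$.

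An *equation over* a group $G$ has the form $w=1$, where $w$ is a word in variables, their inverses and elements of $G$. A subset of $G$ is *algebraic* if it is an intersection of finite unions of solution sets of one-variable equations. It is *unconditionally closed* if it is closed in every group topology on $G$. Algebraic sets are unconditionally closed.

A proper closed subgroup of a connected group has index at least $\mathfrak c$. Following [3], call $G$ an *$M$-group* if all its proper unconditionally closed subgroups have index at least $\mathfrak c$. Markov [7] posed the following problems.

**Problem I.** Does every $M$-group admit a connected group topology?

**Problem II.** Is every unconditionally closed set algebraic?

### Previous results

Pestov [9] and Remus [10] gave counterexamples to Problem I. Kirku constructed pathwise connected topologies on the abelian $M$-groups of finite exponent (see [3, Theorem 1.6]). Dikranjan and Shakhmatov [3] solved Problem I positively for all abelian groups, obtaining topologies with a dense path component. They asked whether the topology can be made pathwise connected and locally pathwise connected [3, Question 8.1], and whether their theorem extends to nilpotent groups [3, Question 8.2].

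Problem II has a positive answer for:

- countable groups (Markov [8]);
- products of an abelian group and a direct sum of countable groups (Dikranjan and Shakhmatov [2]; Markov attributes the abelian case to Perel'man);
- certain subgroups of direct sums of countable groups (Sipacheva [13], and [2]);
- permutation groups containing all finitely supported permutations (Banakh, Guran and Protasov [1]);
- free groups (Shakhmatov and Yañez [11]).

Counterexamples come from the uncountable non-topologizable groups of Hesse [6] and, under CH, of Sipacheva [12].

### New results

**Theorem A.** For a linear group $G$, the following are equivalent.

1. $G$ admits a connected, locally connected group topology.
2. $G$ admits a connected group topology.
3. $G$ is an $M$-group.
4. No proper subgroup of index less than $\mathfrak c$ is the solution set of a system of one-variable equations over $G$.

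**Theorem B.** Every unconditionally closed subset of a linear group $G$ is algebraic. More precisely, if $g$ belongs to every algebraic set containing $A\subseteq G$, then some sequence in $A$ converges to $g$ in some metrizable group topology on $G$.

Free groups of every rank are linear, so Theorem B contains the solution for free groups in [11].

Recall that a metrizable space $X$ is an *absolute retract* if every continuous map into $X$ from a closed subset of a metrizable space extends to the whole space. Such a space is contractible and locally contractible.

**Theorem C.** Every abelian $M$-group admits a metrizable group topology in which it is an absolute retract. In particular, it admits a pathwise connected, locally pathwise connected group topology.

**Theorem D.** Let $p$ be an odd prime.

1. There are nilpotent $M$-groups of class two that admit no connected group topology. There is one of infinite exponent and one of exponent $p$.
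2. There is a group of exponent $p$, with central commutator subgroup of order $p$, containing a countable unconditionally closed set that is not algebraic.

Theorems C and D(1) answer Questions 8.1 and 8.2 of [3].

The main new tool is a construction of connected group topologies that uses neither paths nor an ambient connected group (§2). It builds an increasing $\omega_1$-chain of seminorms, each invariant under conjugation by a larger subgroup. At each stage, generic elements are made to behave as averages and limits of earlier elements.

The averaging is inspired by Hartman and Mycielski [5]. Lemma 4.1 adapts Markov's argument for countable groups [8]. Section 5 uses the algebraic decomposition of [3] and the extension method of Dugundji [4].

A *seminorm* on a group $G$ is a function $N:G\to[0,1]$ with $N(1)=0$, $N(u^{-1})=N(u)$ and $N(uv)\le N(u)+N(v)$. It is a *norm* if it vanishes only at the identity. The *discrete norm* equals $1$ off the identity.

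## 2. A construction of connected group topologies

Let $X$ carry pseudometrics $d_\xi\le1$ for $\xi<\omega_1$, with $d_\xi\le d_\eta$ whenever $\xi\le\eta$. Give $X$ the topology they generate.

Call $X$ *rich* if the following holds. For every countable $Q\subseteq X$, every $\eta<\omega_1$, every sequence $(a_n)$ in $X$, every $b\in X$ and every $t\in[0,1]$, there is $z\in X$ with

$$d_\xi(u,z)=t\,d_\xi(u,b)+(1-t)\limsup_n d_\xi(u,a_n)\qquad(u\in Q,\ \xi\le\eta).\tag{1}$$

**Lemma 2.1.** A rich space is connected and locally connected.

*Proof.* Suppose $X$ is partitioned into two nonempty open sets, which we call its sides. Let $r_\xi(x)$ be the $d_\xi$-distance from $x$ to the opposite side. A nondecreasing $\omega_1$-sequence of reals is eventually constant, so $r_\xi(x)$ has an eventual value $r(x)$. Since the sides are open, $0<r(x)\le1$. Call $\xi$ *good for* $x$ if $r_\xi(x)=r(x)$.

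*Claim.* If $a,b$ are on opposite sides, $\xi$ is good for $a$, and $d_\xi(a,b)\le(1+\varepsilon)r(a)$, then $r(b)\le\varepsilon$.

Let $0\le t<1/(1+\varepsilon)$, and let $\eta\ge\xi$ be good for $b$. Apply (1) with $a_n=a$ and $Q=\{a,b\}$. Then $d_\xi(a,z)=t\,d_\xi(a,b)<r(a)$, so $z$ is on the side of $a$. Hence $r(b)\le d_\eta(b,z)\le1-t$. Letting $t$ tend to $1/(1+\varepsilon)$ proves the claim.

Choose recursively points $x_0,x_1,\dots$ on alternating sides and ordinals $\xi_0\le\xi_1\le\cdots$ such that $\xi_n$ is good for $x_n$ and

$$d_{\xi_n}(x_n,x_{n+1})\le(1+2^{-n-1}\rho_n)\rho_n,\qquad\text{where }\rho_n=r(x_n).$$

The claim gives $\rho_{n+1}\le2^{-n-1}\rho_n$. For $m>n$, monotonicity of the pseudometrics gives

$$d_{\xi_n}(x_n,x_m)\le(1+2^{-n-1})\rho_n+2\sum_{k>n}\rho_k\le(1+5\cdot2^{-n-1})\rho_n.$$

Apply (1) to the sequence $(x_n)$, with $t=0$, $Q=\{x_n:n\ge0\}$ and $\eta=\sup_n\xi_n$. We obtain $z$ with

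$$d_{\xi_n}(x_n,z)\le(1+5\cdot2^{-n-1})\rho_n\quad\text{for all }n.$$

The point $z$ is opposite to infinitely many $x_n$. The claim therefore gives $r(z)=0$, a contradiction. Thus $X$ is connected.

Every closed ball $\{x:d_\zeta(u,x)\le\varepsilon\}$ is again rich: when applying (1), add $u$ to $Q$ and take $\eta\ge\zeta$. These balls are therefore connected. They form neighbourhood bases, so $X$ is locally connected. ∎

**Lemma 2.2.** Suppose a topological group $G$ is generated by connected, locally connected subspaces $X_j$, each containing $1$. Then $G$ has a finer group topology that is connected and locally connected.

*Proof.* Keep the given topologies on the $X_j$. Let $\tau$ be the supremum of all group topologies on $G$ for which every inclusion $X_j\to G$ is continuous. The inclusions are $\tau$-continuous, so $\tau$ is connected.

For a $\tau$-neighbourhood $U$ of $1$, let $U_0$ be the component of $1$ in $U$. If $VV^{-1}\subseteq U$, then $V_0V_0^{-1}\subseteq U_0$. If $gVg^{-1}\subseteq U$, then $gV_0g^{-1}\subseteq U_0$. Hence the sets $U_0$ form a base at $1$ for a group topology $\tau'\supseteq\tau$.

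Given $x\in X_j$ and $U$, there is a connected neighbourhood $D$ of $x$ in $X_j$ with $x^{-1}D\subseteq U$. Then $x^{-1}D\subseteq U_0$. So the inclusions are $\tau'$-continuous, and $\tau'=\tau$. Thus $\tau$ is locally connected. ∎

**Theorem 2.3.** Let $G$ be the union of an increasing chain of subgroups $(G_\xi)_{\xi<\omega_1}$, continuous at limit ordinals. Let $(g_j)_{j\in J}$ generate $G$, and let $C_j\le G$ contain $g_j$. Suppose there are pairwise disjoint sets

$$Y_{j,\xi}\subseteq C_j\cap G_{\xi+1}\qquad(j\in J,\ \xi<\omega_1),$$

each of size $\mathfrak c$, with the following property, where $Y_\xi=\bigcup_jY_{j,\xi}$.

> **(R)** Every map $Y_\xi\to G_\xi$ that sends each $Y_{j,\xi}$ into $C_j$ extends to a homomorphism $\langle G_\xi,Y_\xi\rangle\to G_\xi$ fixing $G_\xi$ pointwise.

Then $G$ admits a connected, locally connected group topology.

*Proof.* Put $X_j=\{1,g_j\}\cup\bigcup_\xi Y_{j,\xi}$. This is a subset of $C_j$ of size $\mathfrak c$. For each $j$ and $\eta$, there are exactly $\mathfrak c$ triples $((a_n)_n,b,t)$ with $a_n,b\in X_j\cap G_\eta$ and $t\in[0,1]$. Label the elements of $Y_{j,\eta}$ bijectively by these triples.

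Let $P_\eta=\langle G_\eta,Y_\eta\rangle$. For $n\in\mathbb N$ and $s\in[0,1)$, property (R) gives a retraction $\varphi^\eta_{n,s}:P_\eta\to G_\eta$ that sends each $y\in Y_\eta$ with label $((a_m)_m,b,t)$ to

$$\varphi^\eta_{n,s}(y)=\begin{cases}b,&s<t,\\ a_n,&s\ge t.\end{cases}$$

By recursion on $\eta$, we define seminorms $N_\xi$ on $G_\eta$ for all $\xi\le\eta$, extending those already defined. We maintain the following conditions.

- $N_\xi$ is the discrete norm on $G_\xi$.
- $N_\xi$ is invariant under conjugation by $G_\xi$.
- $N_\xi\le N_{\xi'}$ for $\xi\le\xi'$.

At every stage $\eta$, the new seminorm $N_\eta$ is the discrete norm on $G_\eta$. At limit stages, the earlier seminorms are obtained by taking unions. To extend $N_\xi$, for $\xi\le\eta$, from $G_\eta$ to $G_{\eta+1}$, put

$$N_\xi(u)=\limsup_n\int_0^1N_\xi\big(\varphi^\eta_{n,s}(u)\big)\,ds\qquad(u\in P_\eta),\tag{2}$$

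and put $N_\xi(u)=1$ for $u\in G_{\eta+1}\setminus P_\eta$.

The integrand is a step function, because $u$ is a word involving finitely many elements of $Y_\eta$. The maps $\varphi^\eta_{n,s}$ are homomorphisms fixing $G_\eta$, and $\limsup$ is subadditive. So (2) defines a seminorm on $P_\eta$ that extends the old one and satisfies the three conditions. Assigning the value $1$ outside the subgroup $P_\eta\supseteq G_\xi$ preserves all these properties.

We now have seminorms $N_\xi$ on $G$ for all $\xi<\omega_1$. Each $g\in G$ lies in $G_\xi$ for all large $\xi$. For these $\xi$, conjugation by $g$ preserves $N_\xi$, and $N_\xi(g)=1$ if $g\ne1$. Hence the sets $\{N_\xi<\varepsilon\}$ form a base at $1$ for a Hausdorff group topology. It is generated by the pseudometrics $d_\xi(u,v)=N_\xi(u^{-1}v)$.

Each $X_j$ is rich. Indeed, given the data in (1), increase $\eta$ so that $G_\eta$ contains $Q$, $b$ and all the $a_n$. Let $z\in Y_{j,\eta}$ have label $((a_n)_n,b,t)$. Formula (2), applied to $u^{-1}z$, is exactly (1).

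Lemmas 2.1 and 2.2 finish the proof. ∎

## 3. Connected topologies on linear groups

Let $G\le\mathrm{GL}_d(K)$, where we may assume that $K$ is algebraically closed. In this section, *closed* and *irreducible* refer to the usual Zariski topology of $\mathrm{GL}_d(K)$.

The first lemma supplies generic points. It uses a stabilizer argument familiar from algebraic and stable group theory.

**Lemma 3.1.** Let $H$ be a closed subgroup of $\mathrm{GL}_d(K)$, let $\Gamma\le H$, and let $\lambda$ be an uncountable cardinal. Suppose $[\Gamma:\Gamma\cap H']\ge\lambda$ for every proper closed subgroup $H'<H$. Then $H$ is irreducible, and $\Gamma$ cannot be covered by fewer than $\lambda$ proper closed subsets of $H$.

*Proof.* The identity component of $H$ has finite index, so it equals $H$.

Suppose that at most $\mu$ proper closed subsets cover $\Gamma$, where $\aleph_0\le\mu<\lambda$. Let $e$ be least such that $\Gamma$ is covered by a family $\mathcal V$ of at most $\mu$ irreducible closed subsets of $H$ of dimension at most $e$. Then $e<\dim H$.

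Call an irreducible closed set $V\subseteq H$ of dimension $e$ *essential* if $\Gamma\cap V$ cannot be covered by at most $\mu$ closed sets of dimension less than $e$. (For $e=0$ this means $\Gamma\cap V\neq\emptyset$.) By minimality of $e$, some member of $\mathcal V$ is essential. Every essential set belongs to $\mathcal V$, since otherwise its intersections with the members of $\mathcal V$ would all have dimension less than $e$.

The group $\Gamma$ permutes the essential sets by left translation. Fix an essential $V$ and put $H'=\{h\in H:hV=V\}$. This is a closed subgroup with $[\Gamma:\Gamma\cap H']\le\mu$. Since $H'v\subseteq V$ for $v\in V$, we have $\dim H'\le e<\dim H$. This contradicts the hypothesis. ∎

For $\Gamma\le G$, let $\Gamma^*$ be the set of elements of $G$ satisfying every one-variable equation over $G$ that holds throughout $\Gamma$.

**Lemma 3.2.** If an equation over $G$ holds on $\Gamma_1\times\dots\times\Gamma_m$, then it holds on $\Gamma_1^*\times\dots\times\Gamma_m^*$. Each $\Gamma^*$ is a subgroup containing $\Gamma$.

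*Proof.* For the first assertion, enlarge one factor at a time, treating the other variables as constants. For the second, apply the first to $w(x_1^{-1}x_2)=1$, where $w(x)=1$ is any equation that holds on $\Gamma$. ∎

**Proof of Theorem A.** The implications (1)⇒(2)⇒(3)⇒(4) are immediate. Assume (4), with $G\ne1$. We verify the hypotheses of Theorem 2.3.

*Step 1: a finite chain of subgroups.* For a closed subgroup $H$, write $\iota(H)=[G:G\cap H]$. Closed subgroups satisfy the descending chain condition. Let $H_0$ be minimal among those with $\iota(H_0)<\mathfrak c$.

If $H_i\ne1$, let $\lambda_i$ be the least value of $\iota$ on proper closed subgroups of $H_i$. Let $H_{i+1}$ be minimal among the proper closed subgroups of $H_i$ attaining this value. The process ends with some $H_r=1$. The minimality of each $H_i$ gives

$$\iota(H_0)<\mathfrak c\le\lambda_0<\lambda_1<\dots<\lambda_{r-1},\qquad \iota(H_{i+1})=\lambda_i.$$

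Put $\Gamma_i=G\cap H_i$. If $i<r$ and $H<H_i$ is proper and closed, then

$$\iota(H_i)\cdot[\Gamma_i:\Gamma_i\cap H]=\iota(H)\ge\lambda_i.$$

Since $\iota(H_i)<\lambda_i$, we get $[\Gamma_i:\Gamma_i\cap H]\ge\lambda_i$. So Lemma 3.1 applies to $H_i$, $\Gamma_i$ and $\lambda_i$.

The subgroup $\Gamma_0^*$ has index less than $\mathfrak c$ and is defined by equations. By (4), $\Gamma_0^*=G$. In particular $r\ge1$.

Put $L_0=G$ and $L_i=\Gamma_i$ for $i\ge1$, so that $\Gamma_i\le L_i\le\Gamma_i^*$ for all $i$. For $i<r$, choose a set $R_i$ of coset representatives for $L_{i+1}$ in $L_i$. Then $|R_i|\le\lambda_i$, and the sets $R_i$ together generate $G$. Let

$$J=\{(i,g):i<r,\ g\in R_i\}.$$

For $j=(i,g)$, put $g_j=g$ and $C_j=L_i$.

*Step 2: independent generic points.* Let $k\subseteq K$ be a countable algebraically closed field over which all the $H_i$ are defined. Recall that a point $y$ of an irreducible variety $V$ defined over an algebraically closed field $F$ is *generic over $F$* if it lies in no proper $F$-closed subset of $V$. Equivalently, $\operatorname{trdeg}(F(y)/F)=\dim V$.

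By transfinite recursion, choose $\lambda_0$ points of $\Gamma_0$, then $\lambda_1$ points of $\Gamma_1$, and so on up to $\Gamma_{r-1}$. Require each point chosen in round $i$ to be generic in $H_i$ over the algebraic closure of the field generated by $k$ and the entries of all earlier points. That field has size less than $\lambda_i$, so Lemma 3.1 permits the choice. The points are distinct, because $\dim H_i>0$.

For each chosen $y$, select among its entries a transcendence basis $B_y$ of $k(y)$ over $k$. If $y$ was chosen in round $i$, then $|B_y|=\dim H_i$. The sets $B_y$ are pairwise disjoint, and their union is algebraically independent over $k$.

Since $|R_i|\cdot\aleph_1\cdot\mathfrak c\le\lambda_i$, we can choose pairwise disjoint sets $Y_{(i,g),\xi}$ of size $\mathfrak c$, consisting of points from round $i$. Discard the unused points, and put $Y_\xi=\bigcup_jY_{j,\xi}$. Choose $T$, disjoint from $\bigcup_yB_y$, so that $T\cup\bigcup_yB_y$ is a transcendence basis of $K$ over $k$.

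Let $K_\xi$ be the algebraic closure in $K$ of the field generated by $k$, $T$, and all $B_y$ with $y\in\bigcup_{\zeta<\xi}Y_\zeta$. Put

$$G_\xi=G\cap\mathrm{GL}_d(K_\xi).$$

These groups form a continuous chain with union $G$, and $Y_{j,\xi}\subseteq C_j\cap G_{\xi+1}$.

*Step 3: property (R).* Let $y_1,\dots,y_m\in Y_\xi$ be distinct, chosen in rounds $i_1,\dots,i_m$. The union of the $B_{y_l}$ is algebraically independent over $K_\xi$. Hence $(y_1,\dots,y_m)$ is generic over $K_\xi$ in the irreducible variety $H_{i_1}\times\dots\times H_{i_m}$.

Suppose $w(y_1,\dots,y_m)=1$, where $w$ has coefficients in $G_\xi$. This is a $K_\xi$-closed condition, so it holds on the whole variety. In particular it holds on $\Gamma_{i_1}\times\dots\times\Gamma_{i_m}$. By Lemma 3.2, it holds on $L_{i_1}\times\dots\times L_{i_m}$.

Thus each substitution allowed in (R) preserves every relation among the elements of $G_\xi\cup Y_\xi$, and so extends to a homomorphism. Theorem 2.3 now gives (1). ∎

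**Corollary 3.3.** A simple linear group admits a connected group topology if and only if it has cardinality at least $\mathfrak c$.

*Proof.* Necessity is clear. Suppose $|G|\ge\mathfrak c$. The family of closed subgroups $H$ with $\iota(H)<\mathfrak c$ is stable under finite intersections and under conjugation by $G$. So $H_0$ is its least member, and $\Gamma_0$ is a nontrivial normal subgroup of $G$. Hence $\Gamma_0=G$. A subgroup of $G$ defined by equations is the intersection of $G$ with its Zariski closure, so condition (4) holds. ∎

For example, $\mathrm{PSL}_d(F)$ has a connected, locally connected group topology for every $d\ge2$ and every field $F$ of size at least $\mathfrak c$, including $\mathbb Q_p$ and $\mathbb F_p((t))$.

## 4. Unconditionally closed sets in linear groups

The first lemma holds for arbitrary groups.

**Lemma 4.1.** Let $G$ be the union of symmetric sets $S_1\subseteq S_2\subseteq\cdots$, with $1,g\in S_1$, and let $a_n\in S_{n+1}$. Suppose that $w(a_n)=1$ implies $w(g)=1$ whenever $w(x)$ is a word of at most $2n^2$ letters from $S_n\cup\{x,x^{-1}\}$. Then $a_n\to g$ in some metrizable group topology on $G$.

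*Proof.* For $n\ge m\ge1$, an *$m$-factor of level $n$* is an expression

$$h(g^{-1}a_n)^{\pm1}h^{-1},$$

where $h$ is a product of at most $n-m$ elements of $S_n$. Give it cost $1/n$. Let $N_m(u)$ be the infimum of the total costs of products of $m$-factors equal to $u$, truncated at $1$. If there is no such product, put $N_m(u)=1$.

These are seminorms, and

$$N_m\le N_{m+1},\qquad N_m(sus^{-1})\le N_{m+1}(u)\quad(s\in S_m).$$

Also $N_m(g^{-1}a_n)\le1/n$ for $n\ge m$. So the $N_m$ define the required topology, provided they separate points.

Suppose $1\ne u\in S_m$ and $N_m(u)<1$. Among the products of $m$-factors of cost less than $1$ that equal $u$, take one with the fewest factors. Let $n$ be its highest level. It has fewer than $n$ factors, each with at most $2n$ letters.

Replace $a_n$ by $x$ in the factors of level $n$, and append $u^{-1}$. This gives a word $w(x)$ of at most $2n^2$ letters from $S_n\cup\{x^{\pm1}\}$, with $w(a_n)=1$. Hence $w(g)=1$. But substituting $g$ for $x$ deletes all factors of level $n$, which contradicts minimality. ∎

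The sets $S_n$ cannot all be finite when $G$ is uncountable. The next lemma supplies a substitute for finiteness.

**Lemma 4.2.** Let $k$ be a countable subfield of an algebraically closed field $K$. Then $K$ is an increasing union of sets $P_1,P_2,\dots$ such that every finite Cartesian power $P_q^\ell$ meets only finitely many orbits of $\operatorname{Aut}(K/k)$ on $K^\ell$.

*Proof.* Fix a transcendence basis $T$ of $K$ over $k$. Enumerate the nonzero polynomials in $k[t_1,t_2,\dots][X]$ as $f_1,f_2,\dots$. Let $P_q$ consist of the roots of all polynomials obtained from one of $f_1,\dots,f_q$ by substituting distinct elements of $T$ for its variables $t_i$. These sets increase and cover $K$.

The polynomials witnessing that a tuple lies in $P_q^\ell$ involve at most $m$ elements of $T$, where $m$ depends only on $q$ and $\ell$. Fix $T_0\subseteq T$ of size $\min(m,|T|)$. Some permutation of $T$ moves the elements involved into $T_0$, and this permutation extends to a $k$-automorphism of $K$. The coordinates of the image tuple are roots of nonzero polynomials from a fixed finite list. So there are only finitely many possible image tuples. ∎

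**Proof of Theorem B.** Let $G\le\mathrm{GL}_d(K)$ with $K$ algebraically closed, and let $g$ belong to every algebraic set containing $A$.

Write $A=A_1\cup\dots\cup A_r$, where each $A_i$ has irreducible Zariski closure in $\mathrm{GL}_d(K)$. For some $i$, every equation over $G$ that holds on $A_i$ also holds at $g$. Otherwise a union of $r$ solution sets would contain $A$ and omit $g$.

Choose a countable Zariski dense subset $B$ of this $A_i$. Such a subset exists: for each degree, finitely many points of $A_i$ determine which polynomials of at most that degree vanish on $A_i$. Then $B$ is an irreducible space, and every equation over $G$ that holds on $B$ holds at $g$.

Let $k$ be a countable field containing the entries of all elements of $B$, and take the sets $P_q$ of Lemma 4.2. We choose $S_n$ and $a_n\in B$ recursively. Let $S_n$ consist of those $s\in G$ for which all entries of $s$ and $s^{-1}$ lie in $P_{q(n)}$. Here $q(n)$ is strictly increasing and is chosen so that $1,g,a_1,\dots,a_{n-1}\in S_n$.

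Consider the sets

$$B_w=\{b\in B:w(b)=1\},$$

where $w$ has at most $2n^2$ letters from $S_n\cup\{x^{\pm1}\}$. Applying a $k$-automorphism of $K$ to all coefficients of $w$ does not change $B_w$. By Lemma 4.2, only finitely many different sets $B_w$ occur.

These sets are relatively Zariski closed in the irreducible space $B$. So we can choose $a_n\in B$ outside all those that are proper. For the words under consideration, $w(a_n)=1$ then implies $B_w=B$, and hence $w(g)=1$. By Lemma 4.1, $a_n\to g$ in a metrizable group topology.

If $A$ is unconditionally closed, it follows that $g\in A$. Thus $A$ is the intersection of the algebraic sets containing it. ∎

## 5. Abelian groups as absolute retracts

In this section groups are abelian and written additively. We write $E^{(\kappa)}$ for the direct sum of $\kappa$ copies of $E$. A group is *unbounded* if it has infinite exponent.

Give $[0,1)^{\mathbb N}$ the product Lebesgue measure, and denote its coordinates by $x_1,x_2,\dots$. Let $S(E)$ be the group of $E$-valued step functions on this space. These are the functions that depend on finitely many coordinates and are constant on the cells of a finite grid of intervals of the form $[a,b)$.

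Every such function is uniquely a finite $E$-linear combination of indicators of boxes $\prod_k[0,t_k)$, where $0<t_k\le1$ and $t_k=1$ for all but finitely many $k$. Hence

$$S(E)\cong E^{(\mathfrak c)}.$$

A norm on $E$ gives the norm $\|f\|=\int\|f(x)\|\,dx$ on $S(E)$. This is a many-variable version of the construction in [5].

**Lemma 5.1.** If $D$ is a dense subgroup of a normed group $E$, then every subspace $X$ with $S(D)\subseteq X\subseteq S(E)$ is an absolute retract.

*Proof.* Clearly $S(D)$ is dense in $S(E)$. For a real number $\nu=k+s$, with $k\ge1$ an integer and $0\le s<1$, define

$$\theta_\nu(x)=\begin{cases}x_{k+1},&x_{k+2}<s,\\ x_k,&x_{k+2}\ge s.\end{cases}$$

Each $\theta_\nu$ is uniformly distributed on $[0,1)$ and is independent of the coordinates with index less than $k$. Moreover, $\theta_\nu$ and $\theta_{\nu'}$ differ on a set of measure at most $|\nu-\nu'|$.

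Let $A$ be a nonempty closed subset of a metric space $(Z,\rho)$, and let $f:A\to X$ be continuous. Choose a locally finite partition of unity $(\phi_i)$ on $Z\setminus A$ such that $\phi_i$ is supported in the open ball of radius $\delta_i/2$ about a point $z_i$, where $\delta_i=\rho(z_i,A)>0$. Choose $a_i\in A$ and $g_i\in S(D)$ with

$$\rho(z_i,a_i)<2\delta_i,\qquad\|g_i-f(a_i)\|<\delta_i.$$

If $\phi_i(z)>0$ and $a\in A$, the triangle inequality gives

$$\delta_i\le2\rho(z,a),\qquad\rho(a_i,a)\le6\rho(z,a).\tag{3}$$

Let $n_i$ be an integer such that $g_i$ depends only on coordinates with index less than $n_i$. A locally bounded function on a metric space has a continuous majorant. So there is a continuous $\nu:Z\setminus A\to[1,\infty)$ such that $\nu(z)\ge1/\rho(z,A)$, and $\nu(z)\ge n_i$ whenever $\phi_i(z)>0$.

Order the indices $i$ linearly. For $z\notin A$, cut $[0,1)$ into consecutive half-open intervals $J_i(z)$ of lengths $\phi_i(z)$. Define $f(z)\in S(D)$ by

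$$f(z)(x)=g_i(x)\quad\text{when }\theta_{\nu(z)}(x)\in J_i(z).$$

Near a point $z\notin A$, only finitely many indices occur, and both $\nu$ and the endpoints of the intervals vary continuously. As $z'\to z$, the measure of the set where $f(z')$ and $f(z)$ differ therefore tends to zero. Since the norm is bounded, $f$ is continuous on $Z\setminus A$.

Now fix $a\in A$. If $z\notin A$ is close enough to $a$, then $\theta_{\nu(z)}$ is independent of all coordinates used by $f(a)$ and by those $g_i$ with $\phi_i(z)>0$. Hence

$$\|f(z)-f(a)\|=\sum_i\phi_i(z)\,\|g_i-f(a)\|.$$

By (3), this tends to zero as $z\to a$. So the extension is continuous. ∎

We take the following algebraic facts from [3].

**(F1)** A nontrivial abelian $M$-group of exponent $m=\prod_pp^{m_p}$ is a direct sum of cyclic groups of prime-power order, in which $\mathbb Z/p^{m_p}$ occurs at least $\mathfrak c$ times for each prime $p\mid m$ [3, Proposition 1.5].

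**(F2)** An unbounded abelian $M$-group has the form $N\oplus H$, where $N\cong N^{(\mathfrak c)}$ and $|H|\ge\mathfrak c$. Moreover, $H$ has a subgroup $H_1\cong H_1^{(\mathfrak c)}$ that contains a direct sum of $|H|$ countable unbounded groups [3, Fact 2.4, Lemmas 4.4 and 4.5, Corollary 3.7].

**Proof of Theorem C.** Let $G\ne0$ be an abelian $M$-group. We claim that $G\cong N\oplus H$, where $N\cong N^{(\mathfrak c)}$ and $H$ contains a subgroup

$$B\cong D^{(\mathfrak c)},\qquad D=\bigoplus_{i\in I}A_i,\qquad|I|=|H|\ge\mathfrak c,$$

in such a way that one of the following holds.

- **(a)** Every $A_i$ is countable and unbounded.
- **(b)** For some $m$, we have $mH=0$, every $A_i$ is $\mathbb Z/m$, and $B$ is a direct summand of $H$.

If $G$ is unbounded, (F2) gives (a). If $G$ has exponent $m$, write $G=N\oplus L$, where $N$ collects the cyclic summands of multiplicity at least $\mathfrak c$. Then $N\cong N^{(\mathfrak c)}$ and $|L|<\mathfrak c$. By (F1), $N\cong N\oplus(\mathbb Z/m)^{(\mathfrak c)}$. So $H=L\oplus(\mathbb Z/m)^{(\mathfrak c)}$ gives (b).

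The group $N\cong S(N)$ becomes an absolute retract by Lemma 5.1, applied to the discrete norm on $N$. A product of two absolute retracts is an absolute retract. It remains to treat $H$.

*An embedding.* In case (a), let $\bar A_i$ be a countable divisible group containing $A_i$. In case (b), let $\bar A_i=A_i$. Put

$$\bar D=\bigoplus_i\bar A_i,\qquad E=(H/B)\oplus\bar D.$$

An isomorphism $B\to S(D)$ extends to a homomorphism $j:H\to S(\bar D)$. In case (a) this is because $S(\bar D)$ is divisible, and in case (b) because $B$ is a summand. Regard $h+B$ as a constant function. Then

$$h\mapsto(h+B,\ j(h))\in S(H/B)\oplus S(\bar D)=S(E)$$

is an injective homomorphism whose image contains $S(D)$. By Lemma 5.1, it suffices to find a norm on $E$ for which $D$ is dense.

*The norm.* Partition $I$ into sets $I_1,I_2,\dots$, each of size $|I|$. Put $E_1=H/B$ and $E_{n+1}=E_n\oplus\bigoplus_{i\in I_n}\bar A_i$. Give $E_1$ the discrete norm.

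Suppose $E_n$ has been normed. Choose an injection $e\mapsto i(e)$ from $E_n$ to $I_n$. Choose $b_e\in A_{i(e)}$ of order at least $n$ (possibly infinite) in case (a), and of order $m$ in case (b). For $u\in E_{n+1}$, put

$$\|u\|'=\inf\Big(\{1\}\cup\Big\{\|v\|+\frac1n\sum_e|k_e|\ :\ u=v+\sum_ek_e(b_e-e)\Big\}\Big),$$

where $v\in E_n$, the $k_e$ are integers, and the sums are finite. This is a seminorm.

If $u\in E_n$, every such representation has $k_eb_e=0$ for all $e$. In case (a), a cost less than $1$ then forces every $k_e$ to be zero. In case (b), $m$ divides $k_e$, so $k_ee=0$. In either case, a representation of cost less than $1$ has $v=u$. Thus $\|\cdot\|'$ extends $\|\cdot\|$.

If $u\notin E_n$, every representation has some $k_e\ne0$, so $\|u\|'\ge1/n$. Hence $\|\cdot\|'$ is a norm. Finally, $\|b_e-e\|'\le1/n$ for every $e\in E_n$.

The union of these norms is a norm on $E=\bigcup_nE_n$ for which $D$ is dense. ∎

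## 6. Nilpotent counterexamples

Let $\beta$ be an alternating bilinear form on an $\mathbb F_p$-vector space $V$, with $p$ odd. Let $\mathcal H(V)$ be the set $V\times\mathbb F_p$ with multiplication

$$(u,s)(v,t)=\big(u+v,\ s+t+\tfrac12\beta(u,v)\big).$$

This group satisfies $x^p=1$, and its commutators $[(u,s),(v,t)]=(0,\beta(u,v))$ are central. We identify $v\in V$ with $(v,0)$.

**Proof of Theorem D(1).** Let $V$ have basis $\{e_\alpha,f_\alpha:\alpha<\mathfrak c^+\}$, with $\beta(e_\alpha,f_\alpha)=1$ and all other pairs of basis vectors orthogonal. Put $E=\mathcal H(V)$.

Work either in the variety of all groups of class at most two, or in its subvariety defined by $x^p=1$. Let $G$ be the coproduct, in that variety, of $E$ and the free group of the variety on a set $X$ of size $\mathfrak c$. Both factors are retracts of $G$, so both embed in $G$. Thus $G$ has class two. It has infinite exponent in the first case and exponent $p$ in the second.

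*$G$ is an $M$-group.* Let $L<G$ be a proper subgroup of index less than $\mathfrak c$, and let $g\notin L$. Some left coset of $L$ contains infinitely many elements of $X$. Choose distinct $x_0,x_1,\dots$ among them, avoiding the finitely many elements of $X$ used in an expression for $g$. For $n\ge1$, put

$$a_n=x_0^{-1}x_n\in L,\qquad S_n=\big\langle E,\ X\setminus\{x_n,x_{n+1},\dots\}\big\rangle.$$

There is an endomorphism of $G$ that sends $x_n$ to $x_0g$ and fixes $E$ and $X\setminus\{x_n\}$ pointwise. It fixes $S_n$ pointwise and sends $a_n$ to $g$. So every equation over $S_n$ satisfied by $a_n$ is satisfied by $g$. By Lemma 4.1, $a_n\to g$ in some group topology. Hence $L$ is not unconditionally closed.

*$G$ has no connected group topology.* Suppose it has one. Let $G'$ denote the commutator subgroup. The subgroup $P=EG'$ is normal, and $|G/P|\le\mathfrak c$. Since $G'$ is central, $[P,P]=E'$, which has order $p$.

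By continuity of the commutator map, there is a neighbourhood $U$ of $1$ such that no commutator of two elements of $U^{-1}U$ lies in the finite set $E'\setminus\{1\}$. Then

$$A=\langle G',\ U^{-1}U\cap P\rangle$$

is an abelian normal subgroup.

Two elements of $U$ that are congruent modulo $P$ are congruent modulo $A$. So the image of $U$ in $G/A$ has size at most $\mathfrak c$. By connectedness, $U$ generates $G$, and hence $|G/A|\le\mathfrak c$.

There are therefore distinct $\alpha,\gamma<\mathfrak c^+$ such that $e_\alpha^{-1}e_\gamma$ and $f_\alpha^{-1}f_\gamma$ both lie in $A$. These elements do not commute, because

$$\beta(e_\gamma-e_\alpha,\ f_\gamma-f_\alpha)=2\ne0.$$

This contradicts the commutativity of $A$. ∎

**Proof of Theorem D(2).** Let $\Omega$ be a linearly ordered set partitioned into blocks of sizes $1,2,3,\dots$. Let $\mathcal S$ be the family of subsets of $\Omega$ that meet each block in at most one point. Let $V$ have basis $\Omega\cup\{z_S:S\in\mathcal S\}$. Define $\beta$ by

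$$\beta(a,a')=1\ \text{ if $a<a'$ lie in the same block},\qquad\beta(z_S,a)=1\ \text{ if }a\in S.$$

All other values on basis vectors are zero, except those forced by antisymmetry. Put $G=\mathcal H(V)$.

*$\Omega$ is unconditionally closed.* Fix a group topology on $G$ and an element $g\in G$. The commutator map has finite range, so it is locally constant. Hence centralizers of elements are open, and $g$ has a neighbourhood $O$ whose elements commute pairwise. It follows that $O\cap\Omega\in\mathcal S$.

Obtain $S$ from $O\cap\Omega$ by deleting the finitely many basis vectors that occur in the $V$-component of $g$. Then $z_S$ commutes with $g$ but with no element of $S$. The intersection of $O$ with the centralizer of $z_S$ is thus a neighbourhood of $g$ meeting $\Omega$ in a finite set. Since $g$ was arbitrary, $\Omega$ is closed.

*$\Omega$ is not algebraic.* Since $G$ has class two, every one-variable word defines a function of the form

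$$w(x)=x^k[x,c]\,h,\qquad k\in\mathbb Z,\quad c\in G,\quad h=w(1).$$

Suppose $w(1)\ne1$. If $p\nmid k$, the equation $w(x)=1$ determines the $V$-component of $x$, so it has at most one solution in $\Omega$.

If $p\mid k$, no solution commutes with $c$. The $V$-component of $c$ involves finitely many elements of $\Omega$ and finitely many vectors $z_S$, say $m$ of the latter. So all but finitely many blocks contain at most $m$ solutions.

The sizes of the blocks are unbounded. Therefore finitely many solution sets that omit $1$ cannot cover $\Omega$. Every algebraic set containing $\Omega$ thus contains $1$, whereas $1\notin\Omega$. ∎
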